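\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\lifespan}{LifeSpan}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of the sharp lifespan estimates\\[3pt]
for semilinear wave equations with effective damping}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\footnotesize {\bf Abstract.}
Ikeda, Sobajima and Wakasugi determined the lifespan of small solutions to
\[
\pa_t^2u-\Delta u+b(t)\pa_tu=|u|^p\quad\text{in }\R^N\times(0,T),
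\qquad (u,\pa_tu)|_{t=0}=(\ep f,\ep g)
\]
for a general effective damping $b$. We give short, self-contained proofs of
both their upper bound and their lower bound. The upper bound follows from one
explicit test function and Young's inequality, even at the critical exponent
$p=1+\frac2N$. The lower bound follows from one energy identity and Plancherel's
theorem, in all dimensions at once. It is obtained under the weaker assumption
that $b'/b^2\to0$, without a rate.}
\end{quote}

\section{Introduction}

This paper concerns the lifespan of real-valued solutions to
\begin{equation}\label{ndw}
\begin{cases}
\pa_t^2u-\Delta u+b(t)\pa_tu=|u|^p, & (x,t)\in\R^N\times(0,T),\\
u(x,0)=\ep f(x),\quad \pa_tu(x,0)=\ep g(x), & x\in\R^N,
\end{cases}
\end{equation}
as a function of the small parameter $\ep>0$. Throughout, $N\ge1$,
\begin{equation}\label{p}
1<p<\infty\quad(N=1,2),\qquad 1<p\le\frac{N}{N-2}\quad(N\ge3),
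\end{equation}
and the coefficient $b\in C^1([0,\infty))$ satisfies
\begin{equation}\label{b}
b>0,\qquad b_0:=\limsup_{t\to\infty}\frac{|b'(t)|}{b(t)^2}<1.
\end{equation}
For $(f,g)\in H^1\times L^2$ there is a unique maximal solution
$u_\ep\in C([0,T);H^1)\cap C^1([0,T);L^2)$, and we write $\lifespan(u_\ep)=T$.
The maximal time is the same in the smoother and weighted spaces that occur below
(see the Appendix). We put
\[
B(t)=\int_0^t\frac{d\sigma}{b(\sigma)}\quad(0\le t\le\infty),\qquad
B_0=\int_0^\infty\exp\Big(-\int_0^tb(\sigma)\,d\sigma\Big)\,dt.
\]
The number $B_0$ is finite by Lemma \ref{lem.Phi}.

For $b\equiv1$, Todorova--Yordanov \cite{TY} and Zhang \cite{Zhang} showed that
the critical exponent is $1+\frac2N$. Sharp upper bounds of the lifespan go back
to Li--Zhou \cite{LiZhou} for $N\le2$, and the critical case in high dimensions
was settled by Lai--Zhou \cite{LaiZhou}. For effective dampings that are powers of
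$1+t$, the critical exponent was found by Lin--Nishihara--Zhai \cite{LNZ}, and
the lifespan by Fujiwara--Ikeda--Wakasugi \cite{FIW} and Ikeda--Inui \cite{II}.
Matching upper and lower bounds for general $b$ were then proved by
Ikeda--Sobajima--Wakasugi \cite{ISW}.

Our purpose is to prove the two theorems of \cite{ISW} more simply. The first one
is the upper bound, stated in \cite[Theorem 1.1]{ISW} for data with one more
derivative.

\begin{theorem}\label{upper}
Assume \eqref{b} and $1<p\le1+\frac2N$. Let
$(f,g)\in(H^1\cap L^1)\times(L^2\cap L^1)$ satisfy
$\int_{\R^N}(f+B_0g)\,dx>0$. Then there is $C>0$ such that, for all
$\ep\in(0,1]$,
\[
B(\lifespan(u_\ep))\le
\begin{cases}
C\ep^{-(\frac1{p-1}-\frac N2)^{-1}}&\text{if }1<p<1+\frac2N,\\
\exp(C\ep^{-(p-1)})&\text{if }p=1+\frac2N.
\end{cases}
\]
In particular, $u_\ep$ blows up in finite time if $1/b\notin L^1(0,\infty)$.
\end{theorem}

The proof in \cite{ISW} follows Ikeda--Sobajima \cite{IS}. It uses two families
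of cut-off functions, integrates the localized nonlinearity over the scale of the
cut-off, and solves a nonlinear differential inequality in that scale. This is
the simplest earlier argument known to us, and it is also the basis of the recent
work \cite{PCT}. We replace it by Young's inequality and a single test function,
built from
\begin{equation}\label{Gamma}
\Gamma(r)=1+\int_1^r\sigma^{-\kappa}\,d\sigma\quad(1\le r\le\infty),
\qquad \kappa=\frac{N(p-1)}2.
\end{equation}
The framework is the test function method of Mitidieri--Pohozaev \cite{MP} and
Zhang \cite{Zhang}. In the critical case $\kappa=1$ our function is a logarithmic
cut-off. Such cut-offs are a classical device for critical capacities, and
versions of them appear in nonexistence proofs (see e.g.\ \cite{WX}). The
observation used here is that this device alone yields the sharp lifespan.

We turn to the lower bound. Let $H^{k,m}$ be the space of functions $\varphi$
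such that $(1+|x|)^m\pa_x^\alpha\varphi\in L^2(\R^N)$ for $|\alpha|\le k$.

\begin{theorem}\label{lower}
Assume \eqref{p}, \eqref{b} with $b_0=0$, and $1/b\notin L^1(0,\infty)$. Let
$m>\frac N2$ and $(f,g)\in H^{2,m}\times H^{1,m}$. Then there are $\ep_0,c>0$ such
that, for all $\ep\in(0,\ep_0]$,
\[
B(\lifespan(u_\ep))\ge
\begin{cases}
c\,\ep^{-(\frac1{p-1}-\frac N2)^{-1}}&\text{if }1<p<1+\frac2N,\\
\exp(c\,\ep^{-(p-1)})&\text{if }p=1+\frac2N,\\
\infty&\text{if }p>1+\frac2N.
\end{cases}
\]
\end{theorem}

This contains \cite[Theorem 1.2]{ISW}, where it is also assumed that
$|b'|/b^2\le C(1+t)^{-\gamma}$ for some $\gamma>0$, and that $m=1$ if $N=1$.
The proof there uses the scaling variables of Gallay--Raugel \cite{GR} and
Wakasugi \cite{Wa17}. The solution is split into a Gaussian and a remainder, and
five energies are combined, with different constructions for $N=1$ and $N\ge2$.
The energy computations are quoted from \cite{Wa17,FIW}.

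We use no decomposition and only one energy identity. At a fixed frequency it
bounds the Fourier transform of the solution. Integrated against a polynomial
weight, it leaves one bad term, which is controlled by that bound. The
ingredients are known separately. Energy estimates at a fixed frequency are used
in Umeda--Kawashima--Shizuta \cite{UKS}, and the splitting of frequencies is due
to Nash \cite{Nash} and Schonbek \cite{Sch}. Polynomial space-time weights for
damped waves are used in \cite{INZ,SW,So}. Closest in spirit is Wakasugi's note
\cite{Wa24}, which proves global existence for $b\equiv1$, $p>1+\frac2N$ and
sufficiently large $m$ by combining such a weight with Matsumura's linear decay
estimates. Our argument does not quote any decay estimate.

\begin{example}
Both theorems apply to $b(t)=(1+t)^{-\alpha}$ with $-1\le\alpha<1$, and to
$b(t)=(1+t)(1+\log(1+t))$. In the latter case $B(t)=\log(1+\log(1+t))$, so the
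critical lifespan is triply exponential in $\ep^{-(p-1)}$. Theorem \ref{upper}
also applies to $b(t)=\mu/(1+t)$ with $\mu>1$; for the lower bound in this case
see Remark \ref{rem.mu}.
\end{example}

Section 2 introduces a new time variable and the test function. Theorems
\ref{upper} and \ref{lower} are proved in Sections 3 and 4, and the Appendix
recalls the local theory. Constants $C$ may depend on $N,p,m,b,f,g$, but never on
$\ep$, on time, or on the parameter $R$ below. We write $p'=p/(p-1)$.

\section{Preliminaries}

\subsection{A solution of the conjugate equation}

The following multiplier comes from \cite{LNZ}; see also D'Abbicco--Lucente
\cite{DL} and \cite[Section 2]{ISW}. We include a proof of the properties we need.

\begin{lemma}\label{lem.Phi}
Let $G(t)=\exp(-\int_0^tb(\sigma)\,d\sigma)$. Then $G$ is integrable, and
$\Phi(t)=G(t)^{-1}\int_t^\infty G(\sigma)\,d\sigma$ satisfies
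\[
\Phi(0)=B_0,\qquad \Phi'=b\Phi-1,\qquad \beta\le b\Phi\le C\quad\text{on }[0,\infty)
\]
for some $\beta\in(0,1]$. If $b_0=0$, then $\Phi'(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
We have $(G/b)'=-qG$ with $q=1+b'/b^2$. By \eqref{b}, $q$ lies between two
positive constants for large $t$. Since $G/b>0$, it follows that $G$ is
integrable and that $G/b$ has a limit $\ell\ge0$. If $\ell>0$, then $b$ is
integrable too, so $\inf G>0$, which is absurd. Hence $G/b=\int_t^\infty qG$,
that is,
\[
\frac1{b(t)\Phi(t)}=\frac{\int_t^\infty qG\,d\sigma}{\int_t^\infty G\,d\sigma}.
\]
The right-hand side is an average of $q$ over $[t,\infty)$. This gives the bounds
on $b\Phi$ for large $t$, and shows that $b\Phi\to1$ if $b_0=0$. On bounded
intervals the bounds follow from continuity and positivity. The two identities
are immediate from the definition.
\end{proof}

\subsection{Change of the time variable}

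Let $u=u_\ep$ and $T=\lifespan(u)$. The primitive of $\Phi$ appears in the
cut-off functions of \cite{ISW}; we take it as the time variable. For a constant
$s_0\ge1$, set
\[
s=s_0+\int_0^t\Phi\,d\sigma,\qquad S=s_0+\int_0^T\Phi\,d\sigma,\qquad
v(x,s)=u(x,t),\qquad a(s)=\Phi(t)^2.
\]
Then $\pa_t=\Phi\pa_s$ and $av_s=\Phi u_t$. Since
$\pa_t(\Phi u_t+u)=\Phi(u_{tt}+bu_t)$, problem \eqref{ndw} becomes
\begin{equation}\label{eq.v}
\begin{cases}
(av_s)_s+v_s-\Delta v=|v|^p,&s_0<s<S,\\
v=\ep f,\quad av_s=\ep B_0g,&s=s_0.
\end{cases}
\end{equation}
Moreover $a'(s)=2\Phi'(t)$, so Lemma \ref{lem.Phi} gives
\begin{equation}\label{a}
2\beta\le2+a'\le C,\qquad \beta B(T)\le S-s_0\le CB(T).
\end{equation}

Both theorems will follow by comparing $\Gamma(S)$ with $\ep^{-(p-1)}$. Note that
\begin{equation}\label{Gamma.ge}
r^{1-\kappa}=1+(1-\kappa)\int_1^r\sigma^{-\kappa}\,d\sigma\le\Gamma(r).
\end{equation}
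The three ranges of $p$ correspond to $\kappa<1$, $\kappa=1$ and $\kappa>1$, and
\begin{equation}\label{Gamma.cases}
\Gamma(r)\le\frac{r^{1-\kappa}}{1-\kappa}\ \ (\kappa<1),\qquad
\Gamma(r)=1+\log r\ \ (\kappa=1),\qquad
\Gamma(\infty)<\infty\ \ (\kappa>1).
\end{equation}
Also $\frac{1-\kappa}{p-1}=\frac1{p-1}-\frac N2$. From now on we write
\[
\rho=\rho(x,s)=s+|x|^2.
\]

\subsection{Choice of the test function}

\begin{lemma}\label{lem.psi}
Let $s_0=1$ and $R>1$. The function
\[
\psi_R=\Big(1-\frac{\Gamma(\rho)}{\Gamma(R)}\Big)_+^{2p'}
\]
is of class $C^2$ and vanishes for $\rho\ge R$. With
$L^*\psi=(a\psi_s)_s-\psi_s-\Delta\psi$, it satisfies
\begin{equation}\label{psi}
|\pa_s\psi_R|+|L^*\psi_R|\le\frac{C\rho^{-\kappa}}{\Gamma(R)}\,\psi_R^{1/p}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\psi_R=\chi(\rho)$ with $\chi=\theta_+^{2p'}$ and
$\theta(r)=1-\Gamma(r)/\Gamma(R)$. Since $2p'>2$, we have $\chi\in C^2$. On
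$[1,R]$ we have $0\le\theta\le1$ and $r|\theta''|=\kappa|\theta'|$, and
$|\theta'|=r^{-\kappa}/\Gamma(R)\le1/r$ by \eqref{Gamma.ge}. Therefore
\[
|\chi'|+r|\chi''|\le C|\theta'|\theta^{2p'-2}=\frac{Cr^{-\kappa}}{\Gamma(R)}\chi^{1/p}.
\]
Now $\pa_s\psi_R=\chi'(\rho)$ and
$L^*\psi_R=(a-4|x|^2)\chi''(\rho)+(a'-1-2N)\chi'(\rho)$. By \eqref{a}, $a'$ is
bounded, and so $0<a\le Cs\le C\rho$. This gives \eqref{psi}.
\end{proof}

\section{Upper bound of lifespan}

\begin{proof}[Proof of Theorem \ref{upper}]
Take $s_0=1$ and $1<R<S$. Testing \eqref{eq.v} with $\psi_R$ on
$\R^N\times[1,R]$ gives
\begin{equation}\label{weak}
\ep J(R)+\iint|v|^p\psi_R\,dx\,ds=\iint v\,L^*\psi_R\,dx\,ds,
\end{equation}
where
\[
J(R)=\int_{\R^N}\Big((f+B_0g)\,\psi_R(x,1)-B_0^2f\,\pa_s\psi_R(x,1)\Big)\,dx.
\]
Since $\kappa\le1$, we have $\Gamma(R)\to\infty$ as $R\to\infty$. By \eqref{psi}
and dominated convergence, $J(R)\to\int(f+B_0g)\,dx>0$. Thus $J(R)\ge c_0>0$ for
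$R\ge R_0$, where $c_0$ and $R_0>1$ do not depend on $\ep$.

By \eqref{psi} and Young's inequality,
\[
|v\,L^*\psi_R|\le|v|^p\psi_R+C\,\Gamma(R)^{-p'}\rho^{-\kappa p'}\mathbf 1_{\{\rho\le R\}}.
\]
We insert this in \eqref{weak} and use $r=\rho$ in place of $s$ as a variable of
integration. Since $\kappa p'=\kappa+\frac N2$, we obtain for $R_0\le R<S$
\[
c_0\ep\le C\,\Gamma(R)^{-p'}\int_1^Rr^{-\kappa-\frac N2}\,
\big|\{x:|x|^2\le r-1\}\big|\,dr
\le C\,\Gamma(R)^{1-p'}.
\]
In other words, $\Gamma(R)\le C\ep^{-(p-1)}$. Letting $R\uparrow S$ yields
\[
\Gamma(S)\le C\ep^{-(p-1)},
\]
and this also holds if $S\le R_0$, because $\ep\le1$. By \eqref{Gamma.ge} and
\eqref{Gamma.cases}, we get $S\le C\ep^{-(p-1)/(1-\kappa)}$ for $\kappa<1$ and
$S\le\exp(C\ep^{-(p-1)})$ for $\kappa=1$. The theorem follows from
$B(T)\le S/\beta$.
\end{proof}

\section{Lower bound of lifespan}

In this section the assumptions of Theorem \ref{lower} are in force. The next
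statement is standard and is proved in the Appendix. Its regularity assertion
justifies all differentiations and integrations by parts below.

\begin{proposition}\label{local}
We have $u\in C^j([0,T);H^{2-j,m})$ for $j=0,1,2$. If $T<\infty$, then
$\|u(t)\|_{H^1}$ is unbounded on $[0,T)$.
\end{proposition}

We fix the constants
\[
\nu=m-\frac N2>0,\qquad K=m+16m^2>4,\qquad \lambda=\frac{\beta}{8K}.
\]
The function $\Phi(t)^2-\lambda^2\int_0^t\Phi\,d\sigma$ has derivative
$\Phi(2\Phi'-\lambda^2)$, which is negative for large $t$ by Lemma \ref{lem.Phi}.
It is therefore bounded above, and we choose $s_0\ge1$ to be an upper bound. Then
\begin{equation}\label{a.small}
a(s)\le\lambda^2s\qquad(s\ge s_0).
\end{equation}

\subsection{A priori estimate and proof of Theorem \ref{lower}}

Define
\[
[\varphi]_s^2=s^{-\nu}\int_{\R^N}\rho^m|\varphi|^2\,dx,\qquad
M(s)=\max_{s_0\le\sigma\le s}
\Big([v(\sigma)]_\sigma^2+\sigma[\nabla v(\sigma)]_\sigma^2\Big)^{1/2}.
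\]

\begin{proposition}\label{apriori}
There is $C_*>0$, independent of $\ep$, such that $M(s_0)\le C_*\ep$ and
\begin{equation}\label{M}
M(s)\le C_*\ep+C_*\Gamma(s)M(s)^p\qquad(s_0\le s<S).
\end{equation}
\end{proposition}

We first deduce the theorem from this estimate.

\begin{proof}[Proof of Theorem \ref{lower}]
If $T=\infty$, then $B(T)=\infty$ and there is nothing to prove. Let $T<\infty$.
The function $M$ is continuous, and it is unbounded by Proposition \ref{local}.
Hence it takes the value $2C_*\ep$ at some point of $[s_0,S)$. At that point
\eqref{M} gives
\[
\Gamma(S)\ge(2C_*)^{-p}\ep^{-(p-1)}.
\]
We apply \eqref{Gamma.cases} with $\ep$ small. For $\kappa>1$ we have a
contradiction, so $T=\infty$. For $\kappa<1$ we get
$S\ge c\ep^{-(p-1)/(1-\kappa)}$, and for $\kappa=1$ we get
$S\ge\exp(c\ep^{-(p-1)})$. Since $S\le s_0+CB(T)$, the theorem follows after
decreasing $c$ and $\ep_0$.
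\end{proof}

\subsection{The weighted norm and the energy identity}

\begin{lemma}\label{lem.norm}
For $s\ge1$ we have
\[
\|\varphi\|_{L^1}\le C[\varphi]_s,\qquad
\big[|\varphi|^p\big]_s\le Cs^{-\kappa}\big([\varphi]_s^2+s[\nabla\varphi]_s^2\big)^{p/2}.
\]
\end{lemma}

\begin{proof}
Write $\varphi(x)=s^{-N/2}\zeta(x/\sqrt s)$. Then
$\|\varphi\|_{L^1}=\|\zeta\|_{L^1}$, $[\varphi]_s=[\zeta]_1$,
$\sqrt s\,[\nabla\varphi]_s=[\nabla\zeta]_1$ and
$[|\varphi|^p]_s=s^{-\kappa}[|\zeta|^p]_1$. So we may take $s=1$. The first bound
is the Cauchy--Schwarz inequality, since $m>\frac N2$. The second follows from
$[|\zeta|^p]_1\le\|(1+|x|^2)^{m/2}\zeta\|_{L^{2p}}^p$ and the embedding
$H^1\subset L^{2p}$, which holds by \eqref{p}.
\end{proof}

Put $F=|v|^p$. Our multiplier, energy density and dissipation are
\[
z=v+\lambda sv_s,\qquad
e=v^2+2avv_s+\lambda s\big(av_s^2+|\nabla v|^2\big),\qquad
D=|\nabla v|^2+\beta\lambda sv_s^2.
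\]

\begin{lemma}\label{lem.energy}
For $s_0\le s<S$ we have
\begin{gather}
e\ge\tfrac12v^2+\lambda s|\nabla v|^2,\qquad
\max\{e,z^2\}\le2v^2+\frac{s}{4K}D,\label{e.bounds}\\
e_s+\tfrac12D\le2\dv(z\nabla v)+2|vF|+sF^2.\label{e.ineq}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{a.small} we have $2a\le\lambda s$, so
$|2avv_s|\le\frac12v^2+\lambda sav_s^2$. This gives the lower bound for $e$. It
also shows that $e$, like $z^2$, is at most
$2v^2+2\lambda^2s^2v_s^2+\lambda s|\nabla v|^2$. This quantity is at most
$2v^2+2\lambda\beta^{-1}sD$, which proves \eqref{e.bounds}.

Multiplying \eqref{eq.v} by $2v$ and by $2v_s$ gives
\begin{align*}
(v^2+2avv_s)_s+2|\nabla v|^2-2av_s^2&=2\dv(v\nabla v)+2vF,\\
(av_s^2+|\nabla v|^2)_s+(2+a')v_s^2&=2\dv(v_s\nabla v)+2v_sF.
\end{align*}
The first line plus $\lambda s$ times the second is
\begin{equation}\label{identity}
e_s+(2-\lambda)|\nabla v|^2+\big(\lambda s(2+a')-(2+\lambda)a\big)v_s^2
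=2\dv(z\nabla v)+2zF.
\end{equation}
By \eqref{a} and \eqref{a.small}, the coefficient of $v_s^2$ is at least
$\lambda s(2\beta-3\lambda)\ge\beta\lambda s$. Hence the left-hand side is at
least $e_s+D$. Finally,
$2\lambda sv_sF\le\frac12\beta\lambda sv_s^2+2\lambda\beta^{-1}sF^2\le\frac12D+sF^2$.
\end{proof}

\subsection{Proof of Proposition \ref{apriori}}

The bound $M(s_0)\le C\ep$ is clear. Fix $s_1\in[s_0,S)$ and put
$A=\ep+\Gamma(s_1)M(s_1)^p$. We must show that $M(s_1)\le CA$. Below, $s$ ranges
over $[s_0,s_1]$. Lemma \ref{lem.norm} gives $[F]_s\le Cs^{-\kappa}M(s_1)^p$, so
by \eqref{Gamma} and \eqref{Gamma.ge},
\begin{equation}\label{F}
\int_{s_0}^{s_1}[F]_s\,ds\le CA,\qquad s[F]_s\le CA.
\end{equation}

\medskip\noindent
{\bf Step 1: the Fourier transform is bounded.}
Fix $\xi\in\R^N$, and let $y(s)$ be the real or the imaginary part of the spatial
Fourier transform $\hat v(\xi,s)$. Since $H^{0,m}\subset L^1$, the function $y$ is
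of class $C^2$ and solves
\[
(ay')'+y'+|\xi|^2y=h,\qquad\text{where }|h|\le C\|F\|_{L^1}\le C[F]_s.
\]
The computation of Lemma \ref{lem.energy} applies to this equation, with $y$,
$|\xi|^2y^2$, $h$ in place of $v$, $|\nabla v|^2$, $F$ and without the divergence
terms. Thus $\tilde e=y^2+2ayy'+\lambda s(a(y')^2+|\xi|^2y^2)$ satisfies
\[
\tilde e\ge\tfrac12y^2,\qquad \tilde e\,'\le2|yh|+sh^2.
\]
Also $\tilde e(s_0)\le C\ep^2$ uniformly in $\xi$, because $f,\nabla f,g\in L^1$.
Let $Y=\max_{[s_0,s_1]}|y|$. Integrating and using \eqref{F}, we find
$Y^2\le C(\ep^2+AY+A^2)$, so $Y\le CA$. Hence
$\|\hat v(\cdot,s)\|_{L^\infty}\le CA$.

Now let $\Lambda>0$ and split Plancherel's integral at $|\xi|^2=\Lambda/s$. With
$C$ independent of $\Lambda$, this gives
\begin{equation}\label{Nash}
\|v\|_{L^2}^2\le\frac s\Lambda\|\nabla v\|_{L^2}^2+C\Big(\frac\Lambda s\Big)^{N/2}A^2.
\end{equation}

\medskip\noindent
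{\bf Step 2: the weighted energy.}
Let $E(s)=\int_{\R^N}\rho^me\,dx$. By \eqref{e.ineq} and integration by parts,
\[
E'\le\int_{\R^N}\Big(m\rho^{m-1}e-2z\nabla v\cdot\nabla(\rho^m)-\tfrac12\rho^mD
+\rho^m\big(2|vF|+sF^2\big)\Big)\,dx.
\]
Since $|\nabla(\rho^m)|\le2m\rho^{m-1/2}$, the second term is at most
$16m^2\rho^{m-1}z^2+\frac14\rho^mD$. By \eqref{e.bounds} and $s\le\rho$,
\[
\rho^{m-1}(me+16m^2z^2)\le2K\rho^{m-1}v^2+\tfrac14\rho^mD.
\]
The terms containing $D$ cancel, and we are left with
\begin{equation}\label{E}
sE'\le\int_{\R^N}\Big(2Ks\rho^{m-1}v^2+\rho^m\big(2s|vF|+s^2F^2\big)\Big)\,dx.
\end{equation}

\medskip\noindent
{\bf Step 3: conclusion.}
Let $\delta=\nu/16$. We use
\[
2Ks\rho^{m-1}\le\delta\rho^m+Cs^m,\qquad 2s|vF|\le\delta v^2+\delta^{-1}s^2F^2,
\]
where the first inequality is seen by separating the cases $\rho\ge2Ks/\delta$
and $s\le\rho<2Ks/\delta$. We also have $\int\rho^mv^2\,dx\le2E$ by
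\eqref{e.bounds}, and $s^2\int\rho^mF^2\,dx\le Cs^\nu A^2$ by \eqref{F}. So
\eqref{E} becomes
\[
sE'\le\frac\nu4E+C_1s^m\|v\|_{L^2}^2+Cs^\nu A^2
\]
for some constant $C_1>0$. We insert \eqref{Nash} with
$\Lambda=4C_1/(\lambda\nu)$. Since $\lambda s^{m+1}\|\nabla v\|_{L^2}^2\le E$ by
\eqref{e.bounds}, we obtain
\[
sE'\le\frac\nu2E+Cs^\nu A^2,\qquad\text{that is,}\qquad
(s^{-\nu/2}E)'\le Cs^{\nu/2-1}A^2.
\]
As $\nu>0$ and $E(s_0)\le C\ep^2$, integration gives $E(s)\le Cs^\nu A^2$. By
\eqref{e.bounds} once more,
\[
[v]_s^2+s[\nabla v]_s^2\le\lambda^{-1}s^{-\nu}E(s)\le CA^2.
\]
Thus $M(s_1)\le CA$, as required. \qed

\begin{remark}\label{rem.mu}
The assumption $b_0=0$ was used only to obtain \eqref{a.small}, and for this it
suffices that $2\Phi'\le\lambda^2$ for large $t$. If $b(t)=\mu/(1+t)$ with
$\mu>1$, then $\Phi(t)=(1+t)/(\mu-1)$ and we may take $\beta=1$. So the conclusion
of Theorem \ref{lower} also holds for this damping when $\mu\ge1+128K^2$. Hence
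the upper bound of Theorem \ref{upper} is sharp for large $\mu$, a case not
covered by the lower bound of \cite{ISW}. We have not tried to optimize the
threshold.
\end{remark}

\section*{Appendix: Local solutions}

We recall the usual argument, which gives both the existence of $u_\ep$ and
Proposition \ref{local}. Let $m\ge0$, $k\in\{0,1\}$ and
$X_k=H^{k+1,m}\times H^{k,m}$. The weight $\omega=(1+|x|^2)^m$ satisfies
$|\nabla\omega|\le m\omega$. A solution $w$ of the free wave equation with
$C_c^\infty$ data obeys
\[
\frac d{dt}\int_{\R^N}\omega\,(w_t^2+|\nabla w|^2+w^2)\,dx
=2\int_{\R^N}w_t\,(\omega w-\nabla\omega\cdot\nabla w)\,dx,
\]
and so do its spatial derivatives. By Gronwall's inequality and density, the free
wave group is strongly continuous on $X_k$.

H\"older's inequality and $H^1\subset L^{2p}$ give
$\||\varphi|^{p-1}\zeta\|_{H^{0,m}}\le C\|\varphi\|_{H^1}^{p-1}\|\zeta\|_{H^{1,m}}$.
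For $U=(U_1,U_2)$, the map $\mathcal N(t,U)=(0,|U_1|^p-b(t)U_2)$ is therefore
Lipschitz on bounded subsets of $X_0$, locally uniformly in $t$, and
\begin{equation}\tag{A}\label{tame}
\|\mathcal N(t,U)\|_{X_k}\le C\big(b(t)+\|U_1\|_{H^1}^{p-1}\big)\|U\|_{X_k}.
\end{equation}
A closed ball of $L^\infty(0,\tau;X_k)$ is complete for the distance of
$L^\infty(0,\tau;X_0)$. The Duhamel map for $U=(u,u_t)$ is a contraction of a
suitable such ball if $\tau$ is small, depending only on the $X_k$ norm of the
data and a local bound for $b$. By Duhamel's formula the fixed point belongs to
$C([0,\tau];X_k)$. The Lipschitz bound with $m=0$ gives uniqueness in
$C([0,\tau];H^1\times L^2)$.

If $\|u(t)\|_{H^1}$ is bounded on a finite interval of existence, then
\eqref{tame} and Gronwall's inequality bound $\|U(t)\|_{X_k}$ there, and the
solution extends further in $X_k$. This proves the blowup criterion and shows
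that the maximal time does not depend on $k$ or $m$. For $k=1$, the equation then
gives $u_{tt}\in C([0,T);H^{0,m})$. \qed

\end{document}
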